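\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HN}{\mathcal{H}_N}
\newcommand{\SLTZ}{\mathrm{SL}(2,\mathbb{Z})}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Op}{\operatorname{Op}_N}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Jsym}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of the multiplicativity of quantum cat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mezzadri found explicit phases for which the propagators of the
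quantum cat maps form a proper representation of the theta group
$\Gamma_\theta\subset\SLTZ$ in every dimension. We give a short
proof of this theorem, explicit formulae included. Each propagator
is written as one unevaluated sum, and multiplicativity is reduced
to a single application of the reciprocity law for Gauss sums, which
is itself derived in a few lines.

\medskip\noindent
Mathematics Subject Classification: 20C35, 11L05, 81Q50
\end{abstract}

\section{Introduction}

Hannay and Berry~\cite{HB80} attached a unitary $N\times N$ matrix
$U_N(A)$, the quantum propagator, to every cat map in the
\emph{theta group}
\[
\Gamma_\theta=\left\{A=\mat abcd\in\SLTZ \;\middle|\;
ab\equiv cd\equiv 0 \bmod 2\right\}.
\]
Its defining property, an exact Egorov identity, leaves a phase
undetermined, so a priori $U_N(AB)$ and $U_N(A)U_N(B)$ are only
proportional. Kurlberg and Rudnick~\cite{KR00} made them equal on a
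congruence subgroup and used this to construct the Hecke symmetries
of the quantum map. Mezzadri~\cite{Mez02} then achieved equality on
all of $\Gamma_\theta$, with phases given by Jacobi symbols and
eighth roots of unity.

Our aim is to give a simpler proof of Mezzadri's theorem. As
in~\cite{Mez02}, we test the proposed formula against generators of
$\Gamma_\theta$. There, the Gauss sums in the formula are evaluated
in closed form and compared in three cases, which depend on $N$ and
on greatest common divisors. Here they are never evaluated. They are
absorbed into a longer sum, from which the greatest common divisors
disappear. Multiplication by the Fourier transform then has the same
effect on this sum for every $N$: it produces the constant
$\e^{\pm\pi \mathrm{i}/4}$, and Mezzadri's phase changes by exactly
this constant.

The argument compares whole matrices. We therefore do not need to
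know in advance that the formula is unitary, satisfies Egorov's
identity or is projectively multiplicative. We use no presentation of
$\Gamma_\theta$, no theta functions and no representation theory. The
only inputs are quadratic reciprocity and Gauss's value of
$\sum_z \e^{\pi \mathrm{i}z^2/M}$; both are stated in the appendix,
where the second is also proved.

Section~\ref{qcm} contains the theorem and the single sum just
mentioned. A consequence for the Hecke operators, not needed
afterwards, is recorded in section~\ref{hecke}. In section~\ref{gen}
the theorem is reduced to two identities, which are proved in
sections~\ref{phases} and~\ref{fourier}.

\section{The quantum cat maps}
\label{qcm}

We write $\e(x):=\e^{2\pi\mathrm{i}x}$. A sum over $x\bmod q$, with
$q\neq0$, runs through a complete set of residues modulo $|q|$. The
letters $a,b,c,d$ denote the entries of $A\in\Gamma_\theta$. Note
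that $a$ and $b$ are coprime and of opposite parity.

Fix $N\geq1$ and let $\HN=\mathrm{L}^2(\Z/N\Z)$, viewed as the space
of $N$-periodic functions on $\Z$. For a row vector
$\mathbf{n}=(n_1,n_2)\in\Z^2$ put
\[
[t_N(\mathbf{n})\Phi](Q):=
\e\left(\frac{2n_1Q+n_1n_2}{2N}\right)\Phi(Q+n_2).
\]
A smooth observable
$f(\mathbf{z})=\sum \hat f_{\mathbf{n}}\,\e(\mathbf{n}\cdot\mathbf{z})$
on the torus is quantized by
$\Op(f):=\sum\hat f_{\mathbf{n}}\,t_N(\mathbf{n})$. A
\emph{propagator} of $A$ is a unitary operator $U$ on $\HN$ with
$U^{-1}\Op(f)U=\Op(f\circ A)$ for all $f$, or equivalently
\begin{equation}
\label{egorov}
t_N(\mathbf{n})\,U=U\,t_N(\mathbf{n}A),\qquad \mathbf{n}\in\Z^2.
\end{equation}
Only scalars commute with both $t_N(1,0)$ and $t_N(0,1)$, so $U$ is
unique up to a phase. When $b\neq0$ we abbreviate
\[
F_A(Q,x):=\frac{dQ^2-2Qx+ax^2}{2Nb}.
\]

\begin{theorem}[Mezzadri~\cite{Mez02}]
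\label{main}
Let $N$ be a positive integer, and define $U_N(A)$ for
$A\in\Gamma_\theta$ as follows.
\begin{subequations}
\label{defs}
If $b=0$, so that $a=d=\pm1$, then
\begin{equation}
\label{bzero}
[U_N(A)\Phi](Q):=\e\left(\frac{cdQ^2}{2N}\right)\Phi(dQ).
\end{equation}
If $a=0$, so that $b=\pm1$, then
\begin{equation}
\label{azero}
[U_N(A)\Phi](Q):=\frac1{\sqrt N}\sum_{Q'\bmod N}
\e\left(\frac{b(dQ^2-2QQ')}{2N}\right)\Phi(Q').
\end{equation}
If $ab\neq0$, then, with the notation explained below,
\begin{equation}
\label{generic}
[U_N(A)\Phi](Q):=\frac{h(a,b)}{\sqrt{N_b}}\sum_{Q'\bmod N}
G(\alpha,\beta,\gamma)\,\e\bigl(F_A(Q,Q')\bigr)\Phi(Q').
\end{equation}
\end{subequations}
Then $U_N(A)$ is a propagator of $A$, and
\begin{equation}
\label{mult}
U_N(AB)=U_N(A)U_N(B),\qquad A,B\in\Gamma_\theta.
\end{equation}
\end{theorem}

The parity operator and the Fourier transforms, listed separately
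in~\cite{Mez02}, are special cases of~\eqref{bzero}
and~\eqref{azero}. The phase in~\eqref{generic} is defined through
the Jacobi symbol by
\begin{equation}
\label{h}
h(a,b):=\begin{cases}
\displaystyle\Jsym{|a|}{|b|}\e\bigl(\sign(ab)(|b|-1)/8\bigr)
 & \text{for even $a$,}\\[3mm]
\displaystyle\Jsym{|b|}{|a|}\e\bigl(-\sign(ab)|a|/8\bigr)
 & \text{for odd $a$.}
\end{cases}
\end{equation}
We also use this for $a=0$, where it gives $h(0,\pm1)=1$. With
$g:=\gcd(b,N)>0$, the other symbols are
\begin{gather*}
N_b:=N/g,\qquad \alpha:=N_ba,\qquad \beta:=b/g,\qquad
\gamma:=2(aQ'-Q)/g,\\
G(\alpha,\beta,\gamma):=\frac1{\sqrt{|\beta|}}\sum_{k\bmod\beta}
\e\left(\frac{\alpha k^2+\gamma k}{2\beta}\right).
\end{gather*}
The last summand has period $\beta$ precisely when
$\alpha\beta+\gamma$ is an even integer. Otherwise $G$ is zero, as
in~\cite{HB80,Mez02}.

We shall work only with the following form of the definition.

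\begin{lemma}
\label{unfold}
Whenever $b\neq0$,
\begin{equation}
\label{single}
[U_N(A)\Phi](Q)=\frac{h(a,b)}{\sqrt{N|b|}}\sum_{x\bmod Nb}
\e\bigl(F_A(Q,x)\bigr)\Phi(x).
\end{equation}
\end{lemma}

\begin{proof}
The sum is well defined, because
$F_A(Q,x+Nb)-F_A(Q,x)=ax-Q+Nab/2$ is an integer. For $a=0$ it
is~\eqref{azero}. For $a\neq0$ write $x=Q'+Nk$, with $Q'$ running
modulo $N$ and $k$ modulo $b$. Then
\[
F_A(Q,x)=F_A(Q,Q')+\frac{\alpha k^2+\gamma k}{2\beta}.
\]
The shift $k\mapsto k+\beta$ leaves
$\sum_{k\bmod b}\e\bigl((\alpha k^2+\gamma k)/2\beta\bigr)$ unchanged,
but multiplies each term by $\e\bigl((\alpha\beta+\gamma)/2\bigr)$.
If this factor is not $1$ the sum vanishes; if it is $1$ the sum
consists of $g$ copies of the sum modulo $\beta$. In both cases it
equals $g\sqrt{|\beta|}\,G(\alpha,\beta,\gamma)$. Since
$g\sqrt{|\beta|}/\sqrt{N|b|}=1/\sqrt{N_b}$, we
recover~\eqref{generic}.
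\end{proof}

Sums like~\eqref{single} are well known. They arise when a
metaplectic operator~\cite{Wei64} is applied to a periodic Dirac
comb, as in~\cite{HB80} and recently in~\cite{KM26}. They also occur
in Shintani's formula~\cite[proposition~1.6]{Shi75} for the Weil
representation of an even lattice, which is proved by means of theta
series (see~\cite[section~2]{Zhu25}). These theories offer another
route to theorem~\ref{main}, on which one must still remove the
metaplectic cocycle and identify the resulting phase
with~\eqref{h}. Closed formulae for general Weil representations, in
terms of $p$-adic invariants, are given in~\cite{Sch09,Str13}. None
of these results is used below.

\section{The Hecke operators}
\label{hecke}

We pause to recover a corollary from~\cite{Mez02}. Together
with~\eqref{mult}, it shows that $U_N(B)$ commutes with $U_N(A)$ as
soon as $AB\equiv BA\bmod 4N$, which is how the Hecke operators
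arise. The proof of the theorem does not depend on this section.

For $N=1$ the propagators of the generators~\eqref{ST} below are
equal to $1$. Hence $U_1(A)=1$ for all $A$, and~\eqref{single} yields
\begin{equation}
\label{None}
\frac1{\sqrt{|b|}}\sum_{k\bmod b}\e\left(\frac{ak^2}{2b}\right)
=\frac1{h(a,b)}.
\end{equation}
This classical evaluation explains the choice of phase: $U_N(A)$ is
the Hannay--Berry propagator in dimension $N$ divided by the one in
dimension $1$.

\begin{corollary}
If $A\equiv B\bmod 4N$, then $U_N(A)=U_N(B)$.
\end{corollary}

\begin{proof}
By~\eqref{mult} we may take $B$ to be the identity. The case $b=0$ is
clear from~\eqref{bzero}, so let $b=Nb_1\neq0$. As $t_N(\mathbf{n})$
depends only on $\mathbf{n}\bmod 2N$, \eqref{egorov} shows that
$U_N(A)$ is a scalar. Its $(0,0)$ entry is, by~\eqref{single} and
by~\eqref{None} applied to $\smat{a}{b_1}{Nc}{d}\in\Gamma_\theta$,
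\[
\frac{h(a,b)}{\sqrt{|b_1|}}\sum_{k\bmod b_1}
\e\left(\frac{ak^2}{2b_1}\right)
=\frac{h(a,Nb_1)}{h(a,b_1)}=\Jsym{N}{|a|}.
\]
This equals $1$ by~\eqref{supp} and~\eqref{qr}, since
$a\equiv1\bmod 4N$.
\end{proof}

\section{Generators and multiplicativity for $\Gamma_\theta$}
\label{gen}

Consider the matrices
\begin{equation}
\label{ST}
S=\mat0{-1}10,\qquad T_m=\mat10m1,\quad m\in2\Z.
\end{equation}
According to~\eqref{bzero} and~\eqref{azero}, they are represented by
the unitary operators
\[
[U_N(S)\Phi](x)=\frac1{\sqrt N}\sum_{Q'\bmod N}
\e\left(\frac{xQ'}N\right)\Phi(Q'),\qquad
[U_N(T_m)\Phi](x)=\e\left(\frac{mx^2}{2N}\right)\Phi(x)
\]
on $\HN$. For general $A$ we regard $U_N(A)\Phi$ for now as a
function on $\Z$; its periodicity will follow. The theorem rests on
the next statement.

\begin{proposition}
\label{step}
If $A\in\Gamma_\theta$ and $X$ is one of the matrices~\eqref{ST},
then $U_N(AX)=U_N(A)U_N(X)$.
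\end{proposition}

We prove it in the next two sections. The passage to arbitrary
products is the usual Euclidean algorithm, based on
\begin{equation}
\label{products}
AT_m=\mat{a+mb}{b}{c+md}{d},\qquad AS=\mat b{-a}d{-c}.
\end{equation}

\begin{lemma}
\label{euclid}
Every $A\in\Gamma_\theta$ is a product of matrices from~\eqref{ST}.
\end{lemma}

\begin{proof}
We use induction on $|b|$. If $b=0$, then $A$ is $T_c$ or
$S^2T_{-c}$. Otherwise choose an even $m$ with $|a+mb|\leq|b|$. The
inequality is strict, because the two sides have opposite parity. The
induction hypothesis therefore applies to $B=AT_mS$, and
$A=BS^3T_{-m}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
Write $B=X_1\cdots X_r$ as in lemma~\ref{euclid}. Repeated use of
proposition~\ref{step} gives
\[
U_N(AB)=U_N(A)\,U_N(X_1)\cdots U_N(X_r).
\]
Taking $A$ to be the identity, we find
$U_N(B)=U_N(X_1)\cdots U_N(X_r)$. Thus $U_N(B)$ is a unitary operator
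on $\HN$, and~\eqref{mult} holds.

Property~\eqref{egorov} is inherited by products, so it only has to
be checked for the generators. We have
$\mathbf{n}T_m=(n_1+mn_2,n_2)$ and $\mathbf{n}S=(n_2,-n_1)$. For
$T_m$, both sides of~\eqref{egorov} send $\Phi$ to the function
\[
\e\left(\frac{2n_1Q+n_1n_2+m(Q+n_2)^2}{2N}\right)\Phi(Q+n_2).
\]
For $S$, after a shift of the summation variable by $n_1$ on the
right, both sides send $\Phi$ to
\[
\frac1{\sqrt N}\sum_{x\bmod N}
\e\left(\frac{2n_1Q+n_1n_2+2(Q+n_2)x}{2N}\right)\Phi(x).
\qedhere
\]
\end{proof}

\section{The phases and multiplication by $T_m$}
\label{phases}

All we need to know about $h$ is how it changes under the
moves~\eqref{products}.

\begin{lemma}
\label{hlemma}
Let $a$ and $b\neq0$ be coprime and of opposite parity. Then
\begin{align}
h(b,-a)&=\e\bigl(\sign(ab)/8\bigr)\,h(a,b)\qquad\text{if $a\neq0$,}
\label{hS}\\
h(a+2b,b)&=h(a,b).\label{hT}
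\end{align}
\end{lemma}

\begin{proof}
Identity~\eqref{hS} is read off from~\eqref{h}. The two sides contain
the same Jacobi symbol, multiplied by $\e(\sign(ab)|b|/8)$ if $a$ is
even and by $\e(-\sign(ab)(|a|-1)/8)$ if $a$ is odd.

For~\eqref{hT} put $\epsilon=\sign(b)$. If $b$ is odd, then
$\Jsym{-1}{|b|}=\e(\epsilon(|b|-1)/4)$ by~\eqref{supp}. Hence,
whatever the sign of $a$,
\[
h(a,b)=\Jsym{a}{|b|}\e\bigl(\epsilon(|b|-1)/8\bigr),
\]
which depends only on $a\bmod b$. If $b$ is even, write $|b|=2^jr$
with $r$ odd. By~\eqref{supp} and~\eqref{qr},
\[
h(a,b)=(-1)^{j(a^2-1)/8}\cdot\e(-\epsilon a/8)\cdot
(-1)^{(r-1)(a-1)/4}\Jsym ar .
\]
Replace $a$ by $a+2b$. The number $(a^2-1)/8$ increases by
$(a+b)b/2$, so the first factor is multiplied by $(-1)^{jb/2}$. This
equals $(-1)^{b/2}$, since $b/2$ is even unless $j=1$. The second
factor is multiplied by $\e(-|b|/4)=(-1)^{b/2}$ as well. The rest
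depends only on $a\bmod 4r$ and does not change.
\end{proof}

We can now prove proposition~\ref{step} for $X=T_m$. If $b\neq0$,
then
\[
F_{AT_m}(Q,x)=F_A(Q,x)+\frac{mx^2}{2N},\qquad h(a+mb,b)=h(a,b),
\]
and the claim follows from~\eqref{single}. If $b=0$, both
$U_N(AT_m)$ and $U_N(A)U_N(T_m)$ send $\Phi$ to
$\e\bigl((cd+m)Q^2/2N\bigr)\Phi(dQ)$.

\section{Multiplication by $S$}
\label{fourier}

We use the classical reciprocity law for Gauss
sums~\cite[theorem~1.2.2]{BEW98}, whose case $t=0$ is the
Landsberg--Schaar identity. Its link with quantum mechanics on the
torus was exploited by Armitage and Rogers~\cite{AR00}. The
derivation below is Poisson summation on a finite cyclic group, and
we claim no novelty for it; compare Ustinov~\cite{Ust22}.

\begin{lemma}
\label{recip}
Let $p,q,t$ be integers, with $pq$ even and nonzero. Then
\[
\frac1{\sqrt{|q|}}\sum_{x\bmod q}\e\left(\frac{px^2+2tx}{2q}\right)
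=\frac{\e\bigl(\sign(pq)/8\bigr)}{\sqrt{|p|}}
\sum_{k\bmod p}\e\left(-\frac{(t+qk)^2}{2pq}\right).
\]
\end{lemma}

\begin{proof}
Take $M=pq$ in Gauss's formula~\eqref{gauss} and shift the summation
variable by an integer $y$. This gives
\[
\sum_{z\bmod pq}\e\left(\frac{z^2+2yz}{2pq}\right)
=\sqrt{|pq|}\;\e\bigl(\sign(pq)/8\bigr)\,
\e\left(-\frac{y^2}{2pq}\right).
\]
Put $y=t+qk$ and sum over $k\bmod p$. On the left $k$ appears only in
the factor $\e(kz/p)$, whose sum is $|p|$ if $p\mid z$ and zero
otherwise. Now write $z=px$ and divide by $|p|\sqrt{|q|}$.
\end{proof}

We turn to proposition~\ref{step} for $X=S$, and suppose first that
$ab\neq0$. By~\eqref{single},
\[
[U_N(A)U_N(S)\Phi](Q)=\frac{h(a,b)}{N\sqrt{|b|}}
\sum_{Q'\bmod N}\Phi(Q')\,\e\left(\frac{dQ^2}{2Nb}\right)
\sum_{x\bmod Nb}\e\left(\frac{ax^2+2(bQ'-Q)x}{2Nb}\right).
\]
Apply lemma~\ref{recip} to the inner sum, with $p=a$, $q=Nb$ and
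$t=bQ'-Q$. Then $t+qk=by-Q$, where $y=Q'+Nk$ runs through the
residues modulo $Na$, and $\Phi(Q')=\Phi(y)$. The right-hand side
becomes
\[
\frac{h(a,b)\,\e\bigl(\sign(ab)/8\bigr)}{\sqrt{N|a|}}
\sum_{y\bmod Na}
\e\left(\frac{dQ^2}{2Nb}-\frac{(by-Q)^2}{2Nab}\right)\Phi(y).
\]
The phase in front is $h(b,-a)$, by~\eqref{hS}. Since $ad-1=bc$, the
exponent is
\[
\frac{cQ^2+2Qy-by^2}{2Na}=F_{AS}(Q,y).
\]
We have obtained formula~\eqref{single} for $AS$, as required.

Two degenerate cases remain. If $b=0$, then $a=d=\pm1$ and
\[
[U_N(A)U_N(S)\Phi](Q)=\frac1{\sqrt N}\sum_{Q'\bmod N}
\e\left(\frac{d(cQ^2+2QQ')}{2N}\right)\Phi(Q'),
\]
which is~\eqref{azero} for $AS=\smat0{-d}d{-c}$. If $a=0$, then
$b=-c=\pm1$ and Fourier inversion gives
\[
[U_N(A)U_N(S)\Phi](Q)=\e\left(\frac{bdQ^2}{2N}\right)\Phi(bQ),
\]
which is~\eqref{bzero} for $AS=\smat b0db$. This establishes
proposition~\ref{step}, and with it theorem~\ref{main}. \qed

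\appendix
\section{The Jacobi symbol and Gauss's sum}

Let $r$ be odd and positive. The Jacobi symbol $\Jsym xr$ is
completely multiplicative in $x$, has period $r$ (with
$\Jsym x1=1$), and satisfies~\cite[chapter~5]{IR90}
\begin{gather}
\Jsym{-1}r=(-1)^{(r-1)/2},\qquad \Jsym2r=(-1)^{(r^2-1)/8},
\label{supp}\\
\Jsym r{|a|}=(-1)^{(r-1)(a-1)/4}\Jsym ar
\qquad\text{for odd $a$ coprime to $r$.}\label{qr}
\end{gather}
For $a>0$, \eqref{qr} is the law of quadratic reciprocity. For $a<0$
it follows from that law and the value of $\Jsym{-1}r$.

Gauss's formula states that, for even $M\neq0$,
\begin{equation}
\label{gauss}
\sum_{z\bmod M}\e\left(\frac{z^2}{2M}\right)
=\sqrt{|M|}\;\e\bigl(\sign(M)/8\bigr).
\end{equation}
For completeness we recall Dirichlet's proof. By complex conjugation
we may assume $M>0$. The function
$f(u)=\sum_{z=0}^{M-1}\e\bigl((z+u)^2/2M\bigr)$ is smooth on $[0,1]$
and $f(0)=f(1)$, so $f(0)$ is the limit of the symmetric partial sums
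of its Fourier coefficients. Because $M$ is even, these coefficients
are
\[
\int_0^1f(u)\e(ku)\,\mathrm{d}u
=\int_0^M\e\left(\frac{v^2}{2M}+kv\right)\mathrm{d}v
=\int_{kM}^{(k+1)M}\e\left(\frac{w^2}{2M}\right)\mathrm{d}w .
\]
Hence $f(0)=I\sqrt M$, where $I$ is the convergent improper integral
$\int_{-\infty}^{\infty}\e(w^2/2)\,\mathrm{d}w$. The case $M=2$ reads
$1+\mathrm{i}=I\sqrt2$, so $I=\e(1/8)$.

\end{document}
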